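\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ee{\varepsilon}
\def\res{\operatornamewithlimits{Res}}
\def\LL{{\mathcal L}}
\def\KK{{\mathcal K}}
\def\PP{{\mathcal P}}
\def\DD{{\mathcal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Rademacher's conjecture holds for plane partitions\\ and fails for every set of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rademacher conjectured that the partial fraction coefficients of the truncations of Euler's product converge to those of an infinite partial fraction decomposition of the whole product. This is known to be false. We prove that the same statement is true for MacMahon's product, which generates plane partitions. We also prove that it is false for partitions with parts in any infinite set of positive integers. For regularly varying sequences of parts we find the critical exponent that separates convergence from exponential divergence.
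\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rademacher's coefficients for general products}

Let $a_1\le a_2\le\cdots$ be positive integers tending to infinity, and put
\[
F_N(q):=\prod_{j=1}^N\frac1{1-q^{a_j}},\qquad F(q):=\prod_{j=1}^\infty\frac1{1-q^{a_j}},\qquad A(x):=\#\{j: a_j\le x\}.
\]
Throughout, $h/k$ is a reduced fraction in $[0,1)$ and $\xi=e^{2\pi ih/k}$. We have
\begin{equation}\label{pf}
F_N(q)=\sum_{h/k}\sum_{\ell\ge1}\frac{C_{hk\ell}(N)}{(q-\xi)^\ell},\qquad C_{hk\ell}(N)=\res_{q=\xi}\,(q-\xi)^{\ell-1}F_N(q).
\end{equation}
For $a_j=j$, Rademacher \cite[pp. 292--302]{Ra} used the modularity of $F$ to write it as an infinite series of the same shape. He conjectured that each $C_{hk\ell}(N)$ tends to the corresponding coefficient $C_{hk\ell}(\infty)$ of that series.

After the computations of Sills and Zeilberger \cite{SZ}, the conjecture was disproved independently by Drmota and Gerhold \cite{DG} and by O'Sullivan \cite{OS1,OS2}. The complete asymptotics for $a_j=j$ are in \cite{OS4}. In particular $C_{01\ell}(N)$ oscillates with amplitude of order $e^{UN}N^{-\ell-1}$, where
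\begin{equation}\label{U}
U=-\log|w_0|\approx0.068076
\end{equation}
and $w_0$ is a zero of the continued dilogarithm.

In \cite[Sect. 6.2]{OS1} O'Sullivan asks what the correct form of the conjecture is, and what happens for an arbitrary sequence $a_j$ with repetitions allowed. We take up the second question. It turns out that Rademacher's statement, unmodified, is a theorem one dimension higher.

\subsection{Main results}

The number $\mathrm{pl}(n)$ of plane partitions of $n$ is generated by MacMahon's function $M(q):=\prod_{j\ge1}(1-q^j)^{-j}$. It has two natural truncations,
\begin{equation}\label{trunc}
M_N(q)=\prod_{j=1}^N\frac1{(1-q^j)^j}\qquad\text{and}\qquad M_N(q)=\prod_{i,j=1}^N\frac1{1-q^{i+j-1}}.
\end{equation}
The second counts plane partitions with at most $N$ rows and $N$ columns. The Ford circle at $h/k$ has center $h/k+i/(2k^2)$ and radius $1/(2k^2)$. Orient it positively, and let $\KK_{h/k}$ be its image under $\tau\mapsto e^{2\pi i\tau}$.

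\begin{theorem}\label{thmA}
Let $C_{hk\ell}(N)$ be the partial fraction coefficients of either product in \eqref{trunc}. For all $h/k$ and $\ell$,
\begin{equation}\label{limit}
\lim_{N\to\infty}C_{hk\ell}(N)=C_{hk\ell}(\infty):=\frac1{2\pi i}\int_{\KK_{h/k}}(w-\xi)^{\ell-1}M(w)\,dw.
\end{equation}
Moreover $C_{hk\ell}(\infty)\ll e^{-k/60}(2\pi/k^2)^\ell$ with an absolute implied constant, and
\begin{equation}\label{ML}
\sum_{h/k}\sum_{\ell=1}^\infty\frac{C_{hk\ell}(\infty)}{(q-\xi)^\ell}=\begin{cases}M(q)&\text{if }|q|<1,\\0&\text{if }|q|>1,\end{cases}
\end{equation}
with absolute and locally uniform convergence.
\end{theorem}

So both parts of Rademacher's picture hold for $M$, although $M$ is not modular. The same proof applies to the Sylvester waves
\[
W_k(N,n):=-\sum_{0\le h<k,\ (h,k)=1}\ \res_{q=\xi}\,q^{-n-1}M_N(q),
\]
whose sum over $k$ is the coefficient of $q^n$ in $M_N$.

\begin{cor}\label{waves}
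For $k\ge1$ and $n\ge0$ the limit $W_k(\infty,n):=\lim_{N\to\infty}W_k(N,n)$ exists, and
\[
\mathrm{pl}(n)=\sum_{k=1}^\infty W_k(\infty,n),\qquad |W_k(\infty,n)|\le\frac{2\pi}k\exp\Bigl(\frac{2\pi n}{k^2}-\frac k{60}\Bigr).
\]
\end{cor}

For ordinary partitions the waves diverge \cite{OS3,OS4}. Expansions of $\mathrm{pl}(n)$ over the roots of unity were developed by Almkvist \cite{Al} and by Govindarajan and Prabhakar \cite{GP}. The latter authors already use a loop that begins and ends at the root of unity, and they show that the terms of their formula are divergent asymptotic series.

Our second result shows that no choice of a set of parts can rescue the conjecture. There is no regularity or arithmetic hypothesis.

\begin{theorem}\label{thmB}
Suppose $\limsup_{N\to\infty}\log a_N/\log N\ge1$. Then there is an $\ell$ such that
\begin{equation}\label{fail}
\limsup_{N\to\infty}|C_{01\ell}(N)|^{1/N}>1.
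\end{equation}
In particular this holds for every strictly increasing sequence $a_j$.
\end{theorem}

Lastly we locate the transition. Recall that $A$ is \emph{regularly varying of index $s$} if $A(tx)/A(x)\to t^s$ as $x\to\infty$ for each $t>0$. Euler's product has $s=1$ and MacMahon's has $s=2$. Let $s_c$ be the infimum of the numbers $s\ge1$ for which
\begin{equation}\label{sc}
\int_0^1t^{s-1}\log|1-e^{-tz}|\,dt\ge0
\end{equation}
for some $z$ with $|1-e^{-z}|=1$, $\Re z\ge0$ and $2\pi<\Im z<3\pi$.

\begin{theorem}\label{thmC}
We have $5/4\le s_c<3/2$. Let $A$ be regularly varying of index $s>0$.
\begin{enumerate}
\item If $s>s_c$, then $C_{01\ell}(N)$ converges for every $\ell$. So does $C_{hk\ell}(N)$ whenever the $a_j$ are equidistributed modulo $k$.
\item If $s<s_c$, then \eqref{fail} holds for some $\ell$. If $1\le s<s_c$, there are $U_s>0$ and $L_s$, depending only on $s$, such that
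\[
\max_{\ell\le L_s}|C_{01\ell}(N)|=e^{(U_s+o(1))N}.
\]
\end{enumerate}
\end{theorem}

Taking $a_j=j$ identifies $U_1$ with the number $U$ in \eqref{U}. Hence the dilogarithm zero $w_0$ also gives the growth rate for partitions into primes, for example.

\subsection{Method of proof}

Following \cite{DG} and \cite{OS4}, we write $C_{hk\ell}(N)$ as an integral around $\xi$ at the scale $1/a_N$. For a regularly varying sequence, the size of the integrand is governed by a function $H_s$ that is introduced in Section \ref{sec2}. The coefficients converge if the contour can escape to infinity through the set $H_s<0$. If it cannot, it is caught on saddle-points of positive height. In Section \ref{sec3} we decide between these cases with an exact formula for $H_s$ on the curves $|1-e^{-z}|=1$. The consequences for the coefficients are drawn in Section \ref{sec4}.

To sum the limits, we show in Section \ref{sec5} that $M$ is exponentially small in $k$ on the Ford circles. This takes the place of modularity.

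Theorem \ref{thmB} needs different ideas, since a general sequence has no scaling limit. In Section \ref{sec6} we assume that each coefficient grows subexponentially, and use a recurrence in $N$ to control the whole principal part at $q=1$. In the limit this produces a subharmonic function vanishing on a half-plane. The Phragm\'en--Lindel\"of principle then forces $a_1,\dots,a_N$ to be nearly evenly spread for infinitely many $N$, which Section \ref{sec4} excludes. None of the proofs needs a computer.

\section{Preliminary material}\label{sec2}

\subsection{The limiting potential}

We write $z=x+iy=re^{i\theta}$ and
\[
\Omega:=\C\setminus\{iy:|y|\ge2\pi\},\qquad Q:=\{z\ne0:x\ge0,\ y\ge0\},\qquad p_0:=5\pi i/3.
\]
Put $G(z):=-\log|1-e^{-z}|$, and $g(z):=-\log(1-e^{-z})$ for $x\ge0$. Note that $G(z)\le g(|x|)$. For $s\ge1$ define
\begin{equation}\label{HJ}
H(z)=H_s(z):=s\int_0^1t^{s-1}G(tz)\,dt,\qquad J(z):=r^sH(z)=s\int_0^rt^{s-1}G(te^{i\theta})\,dt.
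\end{equation}
The function $H$ is continuous for $z\ne0$, satisfies $H(\bar z)=H(z)$, and tends to $+\infty$ at $0$. For $x\le0$ it increases with $x$, because $G$ does, and it tends to $-\infty$ as $x\to-\infty$, uniformly in $y$.

For $x\ge0$ we have $H=\Re\phi$, where $\phi(z):=s\int_0^1t^{s-1}g(tz)\,dt$. Expanding $g(z)=\sum_m e^{-mz}/m$ and integrating by parts shows that $\phi(z)\ll1/|z|$. Also
\begin{equation}\label{debye}
\phi=g+z^{-s}I,\qquad z\phi'=s(g-\phi)=-sz^{-s}I,\qquad\text{where}\quad I(z):=\int_0^z\frac{t^s\,dt}{e^t-1}.
\end{equation}
Hence $\phi$ continues analytically across the imaginary axis away from $2\pi i\Z$. The zeros of $\phi'$ are simple, since $z\phi''=sg'\ne0$ at them. Integrate $I$ along the imaginary axis, passing to the right of the poles, and use $\Re (e^{iy}-1)^{-1}=-1/2$. This gives the right-hand derivative
\begin{equation}\label{Hx}
\frac{\partial H}{\partial x}(2\pi i\eta)=\frac s2\Bigl(\frac1{s+1}-\frac1{\eta^{s+1}}\sum_{1\le m<\eta}m^s\Bigr)\qquad(\eta>0,\ \eta\notin\Z).
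\end{equation}

Let $D_s:=\Gamma(s+1)\zeta(s+1)=I(+\infty)$. Then
$z^s\phi(z)=D_s-s\int_0^\infty(z+t)^{s-1}g(z+t)\,dt$.
With $|z+t|\le re^{t/r}$ and $|g(z+t)|\le e^{-t}/(e^x-1)$ we obtain
\begin{equation}\label{tail}
|J(z)-D_s\cos s\theta|\le\frac{s\,r^{s-1}}{(e^x-1)\bigl(1-(s-1)/r\bigr)}\qquad(x>0,\ r>s-1).
\end{equation}
For $s\le2$ the right side decreases along each ray. For $|\theta|<\pi/2$ we set $J(\infty e^{i\theta}):=D_s\cos s\theta$.

\subsection{Scaling limits}

Every pole of $F_N(\xi e^{-z/k})$ has $a_jz\in2\pi i\Z$ for some $j\le N$. So this function has no pole in $a_N^{-1}\Omega$ other than $z=0$.

\begin{lemma}\label{scale}
Let $A$ be regularly varying of index $s\ge1$, and let the $a_j$ be equidistributed modulo $k$.
\begin{enumerate}
\item Locally uniformly on $\Omega\setminus\{0\}$ we have $N^{-1}\log|F_N(\xi e^{-z/(ka_N)})|\to H(z)/k$.
\item Suppose $z_n\to0$ on a ray $\arg z=\theta$ with $|\theta|<\pi/2$, and $a_{N_n}|z_n|\to\lambda\in(0,\infty]$. Then
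\[
A(1/|z_n|)^{-1}\log|F_{N_n}(\xi e^{-z_n/k})|\to J(\lambda e^{i\theta})/k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each class $b$ modulo $k$, the measures $A(X)^{-1}\sum_{a_j\equiv b}\delta_{a_j/X}$ converge vaguely to $st^{s-1}dt/k$ as $X\to\infty$. Potter's bounds \cite[Thm. 1.5.6]{BGT} give
\begin{equation}\label{potter}
A(tX)/A(X)\ll\max(t^{s/2},t^{2s})\qquad(t>0,\ X\text{ large}).
\end{equation}
We may therefore pass to the limit when integrating a function that has a logarithmic singularity at $t=0$ and decays exponentially. We may also truncate the range of integration, as the limit has no atoms. Apply this to $-\log|1-\xi^be^{-tz/k}|$, whose sum over $b$ is $G(tz)$. For (i) take $X=a_N$, noting that $A(a_N-1)<N\le A(a_N)$ implies $A(a_N)\sim N$. For (ii) take $X=1/|z_n|$ and $z=e^{i\theta}$.
\end{proof}

\section{The critical exponent}\label{sec3}

\subsection{The curves $|1-e^{-z}|=1$}

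Let $\LL_m^\pm$ be the curve
\[
z(\omega)=-\log\bigl(2\sin(\omega/2)\bigr)+i\Bigl(2\pi m\pm\frac{\pi-\omega}2\Bigr)\qquad(0<\omega\le\pi/3),
\]
on which $g=\mp i\omega$. It comes from $x=+\infty$ and ends at $i(2\pi m\pm\pi/3)$. Thus $p_0$ is the endpoint of $\LL_1^-$, and the curve in \eqref{sc} is $\LL_1^+$.

We have $G(z)>0$ exactly when $2\cos y>e^{-x}$. The function $\log(2\cos y)+y\cot\theta$ is strictly concave on each interval where it is defined. It follows that each ray with $0<\theta\le\pi/2$ meets the curves $\LL_0^+,\LL_1^-,\LL_1^+,\LL_2^-,\dots$ once each and in this order. In particular $\theta$ increases with $\omega$ on each curve. Along the ray, $G$ starts positive and changes sign exactly at these points. By \eqref{HJ},
\begin{equation}\label{raymax}
\text{on a ray, the maximum of $J$ between $\LL_m^-$ and $\LL_{m+1}^-$ is attained on $\LL_m^+$.}
\end{equation}

On $\LL_m^\pm$ we have $dI=-z^sdg=\pm iz^sd\omega$, and $J=\Re(e^{-is\theta}I)$ by \eqref{debye}. Writing $z(\omega')=r'e^{i\theta'}$, we find
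\begin{equation}\label{oncurve}
I(z(\omega))=D_s\pm i\int_0^\omega z(\omega')^s\,d\omega',\qquad
J(z(\omega))=D_s\cos s\theta\pm\int_0^\omega r'^{\,s}\sin(s\theta-s\theta')\,d\omega'.
\end{equation}

\begin{lemma}\label{lower}
Let $s\ge1$ and $m\ge1$. Then $H<0$ at the points of $\LL_m^-$ with $\pi/2\le s\theta\le\pi$, and at all points of $\LL_1^-$ with $s\theta\ge\pi/2$. In particular $H(p_0)<0$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{oncurve}. For the second, let $s'=\pi/(2\theta)\in[1,s]$. On $(0,r)$ the function $G(te^{i\theta})$ changes sign once, from positive to negative, say at $t_0$. Hence
\[
\int_0^rt^{s-1}G(te^{i\theta})\,dt\le t_0^{s-s'}\int_0^rt^{s'-1}G(te^{i\theta})\,dt,
\]
and this is negative by the first claim for $s'$.
\end{proof}

\subsection{Dependence on $s$}

Let $Y_m(s,\vartheta)$ be the value of $J/D_s$ at the point of $\LL_m^+$ with argument $\theta=\vartheta/s$.

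\begin{lemma}\label{mono}
For $m\ge1$ and $0<\vartheta\le3\pi/4$, the function $Y_m(s,\vartheta)$ is strictly decreasing for $s\ge\max(1,2\vartheta/\pi)$.
\end{lemma}

\begin{proof}
By \eqref{oncurve},
\[
Y_m(s,\vartheta)=\cos\vartheta+\int_0^\vartheta\sin(\vartheta-\vartheta')\,v(s,\vartheta')\,d\vartheta',\qquad
v(s,\vartheta):=\frac{r^s}{sD_s}\frac{d\omega}{d\theta}\bigg|_{\theta=\vartheta/s}.
\]
It suffices to prove $\partial_s\log v<0$ for $\vartheta\le3\pi/4$. Put $\delta=\theta-\omega/2$. This is positive because $\tan(\omega/2)\le e^{-x}<y/x$. From $dz/d\omega=-e^{x+i\omega/2}$ we get
\[
\frac{d\omega}{d\theta}=\frac{re^{-x}}{\sin\delta},\qquad\frac{d\log r}{d\theta}=-\cot\delta,\qquad\frac{dx}{d\theta}=-\frac{r\cos(\omega/2)}{\sin\delta}.
\]
Therefore
\[
\frac d{d\theta}\log\Bigl(r^s\frac{d\omega}{d\theta}\Bigr)=\frac{r\cos(\omega/2)}{\sin\delta}-\Bigl(s+2-\frac12\frac{d\omega}{d\theta}\Bigr)\cot\delta\ge\frac{r\cos(\omega/2)-s-2}{\sin\delta}.
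\]
Next, $(\log sD_s)'\ge\log s$, since $(\Gamma'/\Gamma)(s+1)>\log s$ and $-(\zeta'/\zeta)(s+1)<0.6\cdot2^{1-s}<1/s$. With $t:=r/s$ it follows that
\[
\partial_s\log v\le\log t-\frac\theta{\sin\delta}\Bigl(t\bigl(\cos(\omega/2)-2/r\bigr)-1\Bigr).
\]
Here $\theta\ge\sin\delta$, $r\ge y\ge7\pi/3$ and $t\ge y/\vartheta\ge28/9$. So $2/r<0.273$, and it is enough to check that
\begin{equation}\label{check}
(1+\log t)/t<\cos(\omega/2)-0.273.
\end{equation}
If $x\ge1$ then $\cos(\omega/2)>0.98$, while the left side of \eqref{check} is below $0.69$. If $x<1$ then $\theta>\arctan7$, so $s<1.65$ and $t>4.4$. The left side is then below $0.57$, while $\cos(\omega/2)>0.866$.
\end{proof}

\begin{lemma}\label{num}
Let $\vartheta_*:=\frac54\arctan5=1.716\ldots$.
\begin{enumerate}
\item $Y_1(3/2,3\pi/5)<0$.
\item $Y_m(5/4,\vartheta_*)<0$ for every $m\ge2$.
\item $H_{5/4}>0$ on all of $\LL_1^+$.
\end{enumerate}
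\end{lemma}

\begin{proof}
We have $D_{3/2}=1.783\ldots$ and $D_{5/4}=1.654\ldots$. In (i), $\theta=2\pi/5$ and $y\ge7\pi/3$. So $D_s\cos s\theta<-0.55$, and the right side of \eqref{tail} is below $0.46$. In (ii), $\tan\theta=5$ and $y\ge13\pi/3$, and the corresponding numbers are $-0.23$ and $0.18$.

For (iii) let $s=5/4$ and $I_1:=I(z(1/7))=D_s+i\int_0^{1/7}z^sd\omega$. On this range $7.78<y<5\pi/2$. Since $\Im z^s$ increases with $x$, we have $\Im z^s\ge y^s\sin(5\pi/8)>11.9$. Hence $\Re I_1<D_s-1.7<0$.

On $Q$ the function $\Re z^s$ decreases with $y$, and is increasing and convex in $x$. As $x\ge-\log\omega$, the mean of $x$ over $0<\omega<1/7$ is at least $1+\log7>2.94$. Jensen's inequality gives
\[
7\Im I_1\ge\Re(2.94+5\pi i/2)^{5/4}>0,
\]
because $(5\pi/2)/2.94<3<\tan(2\pi/5)$.

If $s\theta\le\pi/2$ then $J>0$ by \eqref{oncurve}. Otherwise $\pi/2<s\theta\le5\pi/8$ and
\[
J(z(\omega))=\cos s\theta\,\Re I_1+\sin s\theta\,\Im I_1+\int_{1/7}^\omega r'^{\,s}\sin(s\theta-s\theta')\,d\omega'>0,
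\]
since the integral is nonnegative on either side of $\omega=1/7$.
\end{proof}

\subsection{A path or a barrier}

\begin{prop}\label{path}
We have $5/4\le s_c<3/2$.
\begin{enumerate}
\item If $s>s_c$, then $H<0$ on some path from $p_0$ to infinity. Apart from $p_0$ this path lies in the interior of $Q$, and it ends with a ray on which $\cos s\theta<0$.
\item If $1\le s<s_c$, then $H>0$ on a compact arc that separates $p_0$ from infinity in $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{num}(i) and continuity give $s_c<3/2$. Suppose $1\le s'\le3/2$ and $H_{s'}\le0$ at a point of $\LL_1^+$. By \eqref{oncurve} this point has $\vartheta_1:=s'\theta\in(\pi/2,3\pi/4]$. Lemma \ref{mono} then shows that $Y_1(s,\vartheta_1)<0$ for all $s>s'$. With Lemma \ref{num}(iii) we conclude that $s_c\ge5/4$.

Let $s>s_c$, and take $s'<s$ and $\vartheta_1$ as above. Starting at $p_0$, follow $\LL_1^-$ until $\theta=\vartheta_1/s$, and go out along the ray to $\LL_2^-$. Follow $\LL_2^-$ until $\theta=\vartheta_*/s$, and go out along the ray to infinity. On the two curved pieces $H<0$ by Lemma \ref{lower}. On the two straight pieces $H<0$ by \eqref{raymax}, since $Y_1(s,\vartheta_1)<0$ and $Y_m(s,\vartheta_*)<0$ for $m\ge2$. This proves (i).

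For (ii), follow $\LL_1^+$ from $7\pi i/3$ to a point with $x$ large, and then go vertically down to the real axis. We have $H>0$ on the first piece by the definition of $s_c$, and on the second by \eqref{tail}.
\end{proof}

\section{Asymptotics for regular sequences}\label{sec4}

\subsection{Convergence above the critical exponent}

The next result contains Theorem \ref{thmC}(i).

\begin{prop}\label{conv}
Assume the hypotheses of Lemma \ref{scale} with $s>s_c$. Let $\theta$ be the angle of the final ray in Proposition \ref{path}(i). For small $r_0>0$, let $\mathcal S$ be the image under $z\mapsto\xi e^{-z/k}$ of the sector $|\arg z|\le\theta$, $|z|\le r_0$. Then, for $\chi$ holomorphic on $\C\setminus\{0\}$,
\[
\lim_{N\to\infty}\res_{q=\xi}\chi(q)F_N(q)=\frac1{2\pi i}\int_{\partial\mathcal S}\chi(q)F(q)\,dq.
\]
\end{prop}

\begin{proof}
Fix a point $Re^{i\theta}$ on the final ray. Follow the path backwards from there to $p_0$, then go horizontally far to the left, and then down to the real axis. Together with its reflection this gives a compact arc $\PP\subset\Omega\setminus\{0\}$, from $Re^{i\theta}$ to $Re^{-i\theta}$, on which $H<0$. By Lemma \ref{scale}(i), for large $N$ we have
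\begin{equation}\label{le1}
|F_N(\xi e^{-z/k})|\le1
\end{equation}
on $a_N^{-1}\PP$.

If $r_0$ is small enough, \eqref{le1} also holds whenever $\arg z=\pm\theta$ and $R/a_N\le|z|\le r_0$. Otherwise there would be counterexamples with $z_n\to0$. A subsequence of these contradicts Lemma \ref{scale}(ii), because $J(\lambda e^{\pm i\theta})<0$ for $R\le\lambda\le\infty$.

Close up $a_N^{-1}\PP$ with these two segments and the arc $|z|=r_0$, $|\arg z|\le\theta$. The resulting contour lies in $a_N^{-1}\Omega$ and winds once around $0$, so it computes the residue. The length of $a_N^{-1}\PP$ tends to $0$. On the segments we use dominated convergence, and on the arc $F_N\to F$ uniformly.
\end{proof}

\subsection{Saddle-points below the critical exponent}

\begin{lemma}\label{pass}
Let $1\le s<s_c$. There are $U_s>0$ and a closed contour $\PP\subset\Omega\setminus\{0\}$, winding once around $0$, with the following property. We have $H<U_s$ on $\PP$, except at distinct zeros $z_1,\dots,z_L$ of $\phi'$ with positive real part, where $L\ge1$ and $H(z_j)=U_s$. The contour crosses each $z_j$ once, from one valley to the opposite one.
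\end{lemma}

\begin{proof}
Let $U=U_s$ be the infimum of $\sup H$ over all paths in $Q$ from $p_0$ to infinity. By Proposition \ref{path}(ii), $U>0$. So the set $\{z\in Q:H(z)=U\}$ is compact. It contains only finitely many zeros of $\phi'$, because $\phi'\to\infty$ at the points $2\pi im$. We claim that each of its points $p$ is of one of three types:
\begin{itemize}
\item[(a)] a zero of $\phi'$ in the interior of $Q$;
\item[(b)] a strict local minimum of $H$ on $Q$;
\item[(c)] a point near which $H$ strictly decreases in a fixed direction that does not lead out of $Q$.
\end{itemize}
This is clear in the interior, and on the real axis, where $\phi'<0$. As $z\to2\pi im$ in $Q$ we have $\partial H/\partial y\to+\infty$ by \eqref{debye}, which gives (c). At $p=2\pi i\eta$ with $\eta\notin\Z$ we have $\partial H/\partial y=s(G-H)/y$. This gives (c) unless $G(p)=U>0$. In that case $\eta$ is within $1/6$ of an integer. This integer is not $0$, since $H>G$ while $G$ is decreasing. For $n\ge1$ and $1\le s\le3/2$, the trapezoid and midpoint inequalities for $t^s$ give
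\[
(n+1/6)^{s+1}<(s+1)\sum_{m=1}^nm^s<(n+5/6)^{s+1}.
\]
If $n<\eta<n+1/6$, then $\partial H/\partial x<0$ by \eqref{Hx}, and we have (c). If $n-1/6<\eta<n$, then $\partial H/\partial x>0$ and $\partial^2H/\partial y^2=(s/y)\,\partial G/\partial y>0$, and we have (b). This proves the claim.

Add the points of type (a) to the set $\{z\in Q:H(z)<U\}$, and let $V$ be the path component of $p_0$ in the union. Near a point of type (c), all points with $H\le U$ can be moved in the given direction into one small convex set where $H<U$. Near a point of type (a), the set $H\le U$ is the closure of the two valleys. Points of type (b) are not in $\overline V$. Hence $\overline V$ is both open and closed in $\{z\in Q:H(z)\le U\}$.

Suppose $V$ were bounded. For small $\ee$, the points of $Q$ at distance $\ee$ from $\overline V$ would form a compact set on which $H>U$. Every path from $p_0$ to infinity meets this set, contradicting the definition of $U$.

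So $V$ contains a path from $p_0$ to a circle on and outside of which $H<U$. We may assume that it meets the imaginary axis only at $p_0$, and that it passes through as few points of type (a) as possible. It passes through at least one, by the definition of $U$. Join its end to the positive real axis along the circle. Join $p_0$ to the negative real axis as in the proof of Proposition \ref{conv}, and reflect.
\end{proof}

Let $\mu_N:=N^{-1}\sum_{j\le N}\delta_{a_j/a_N}$, a probability measure on $[0,1]$.

\begin{prop}\label{div}
Let $1\le s<s_c$, and let $N$ tend to infinity through any infinite set. Suppose $\mu_N\to st^{s-1}dt$ weakly, and $\mu_N[0,t]\ll t^\delta$ uniformly for some $\delta>0$. Then, with $U_s$ and $L$ from Lemma \ref{pass},
\[
\max_{\ell\le L}|C_{01\ell}(N)|=e^{(U_s+o(1))N}.
\]
\end{prop}

\begin{proof}
By \eqref{pf},
\begin{equation}\label{Cint}
(-a_N)^\ell C_{01\ell}(N)=\res_{z=0}\chi_{\ell,N}(z)F_N(e^{-z/a_N}),\qquad\chi_{\ell,N}(z):=e^{-z/a_N}\bigl(a_N(1-e^{-z/a_N})\bigr)^{\ell-1},
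\end{equation}
and $\chi_{\ell,N}(z)\to z^{\ell-1}$ locally uniformly. We compute the residue on $\PP$.

The hypotheses imply that $N^{-1}\log|F_N(e^{-z/a_N})|\to H(z)$ uniformly on $\PP$. For $x>0$ we have $F_N(e^{-z/a_N})=e^{N\phi_N(z)}$, where $\phi_N(z):=\int g(tz)\,d\mu_N(t)$ tends to $\phi(z)$ locally uniformly. By Hurwitz's theorem $\phi_N'$ has a simple zero $z_{j,N}\to z_j$. Move $\PP$ slightly so that it passes through these points. The saddle-point method applies uniformly, since all derivatives of $\phi_N$ converge. It shows that \eqref{Cint} equals
\[
\sum_{j=1}^L\alpha_{j,N}\bigl(z_j^{\ell-1}+o(1)\bigr),\qquad|\alpha_{j,N}|=\frac{|e^{N\phi_N(z_{j,N})}|}{|2\pi N\phi''(z_j)|^{1/2}}=e^{(U_s+o(1))N},
\]
with $\alpha_{j,N}$ independent of $\ell$. The Vandermonde matrix $(z_j^{\ell-1})_{j,\ell\le L}$ is invertible. So the largest of these $L$ sums has the order of $\max_j|\alpha_{j,N}|$. Finally $1/N\le\mu_N[0,a_1/a_N]$ gives $a_N\ll N^{1/\delta}$, so the factor $a_N^\ell$ is harmless.
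\end{proof}

In view of \eqref{potter}, this proves Theorem \ref{thmC}(ii) for $1\le s<s_c$. For $s<1$ we have $\log a_N/\log N\to1/s>1$, and the assertion is a case of Theorem \ref{thmB}.

\section{Plane partitions}\label{sec5}

\subsection{MacMahon's function on the Ford circles}

Write $\tau=h/k-1/(k^2\sigma)$. The Ford circle at $h/k$ corresponds to the line $\Im\sigma=1$.

\begin{prop}\label{ford}
For $\Im\sigma\ge1$ we have
\begin{equation}\label{fordineq}
-\frac{4\pi^2}k\log|M(e^{2\pi i\tau})|\ge\zeta(3)\Re(\sigma^2)+2-0.09|\sigma|-\frac{4.6}{k^2}.
\end{equation}
In particular $|M|\le2e^{-k/60}$ on $\KK_{h/k}\setminus\{\xi\}$.
\end{prop}

\begin{proof}
By conjugation we may assume $\Re\sigma\ge0$. We start from
\[
\log M(e^{2\pi i\tau})=-\sum_{c\ge1}\frac1{4c\sin^2\pi c\tau}=-\frac1{4\pi^2}\sum_{c\ge1}\sum_{d\in\Z}\frac1{c(c\tau-d)^2},
\]
which converges absolutely. Put $b=dk-ch$ and $t=c/k$, so that $c\tau-d=-(t+b\sigma)/(k\sigma)$. Replacing $(c,d)$ by $(-c,-d)$ when $b<0$, we obtain
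\begin{equation}\label{rows}
-\frac{4\pi^2}k\log M=\zeta(3)\sigma^2+\sum_{b\ge1}\frac{V_b}{b^2},\qquad V_b:=\sum_{0\ne t\in\beta+\Z}\frac{X^2}{|t|(t+X)^2}.
\end{equation}
Here $X=b\sigma$, and $\beta=\beta(b)\in[0,1)$ vanishes exactly when $k\mid b$.

Let $\psi=\Gamma'/\Gamma$ and $w=\beta+X$. We sum over positive and negative $t$ separately, using
\[
\frac{X^2}{t(t+X)^2}=\frac1t-\frac1{t+X}-\frac X{(t+X)^2},
\]
and apply the reflection formulas to $\psi(1-w)$ and $\psi'(1-w)$. The result is
\begin{equation}\label{Vb}
V_b=2\bigl(\psi(w)-X\psi'(w)\bigr)+\pi\cot\pi w+\frac{\pi^2X}{\sin^2\pi w}+\kappa.
\end{equation}
If $\beta\ne0$ then $\kappa=-\psi(\beta)-\psi(1-\beta)\ge-2\psi(1/2)=2\gamma+4\log2$, where $\gamma$ is Euler's constant. If $\beta=0$ then $\kappa=2\gamma+2/X$, so $\Re\kappa\ge2\gamma$.

We have $\Re w\ge0$, $\Im w\ge b$ and $|X|\le|w|$. The remainder in Stirling's formula for $\log\Gamma(w)$ is
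\[
\int_0^\infty\frac{\{t\}-\{t\}^2}{2(t+w)^2}\,dt.
\]
Since $|t+w|^2\ge t^2+|w|^2$, its first two derivatives are bounded by $0.25|w|^{-2}$ and $0.6|w|^{-3}$. Therefore
\[
\Bigl|\psi(w)-X\psi'(w)-\Bigl(\log w-1-\frac{1-\beta}w+\frac\beta{2w^2}\Bigr)\Bigr|\le\frac{0.85}{b^2}.
\]
As $\Re(1/w)\le1/(2b)$ and $|w|^{-2}\le1/b$, this gives
\[
2\Re\bigl(\psi(w)-X\psi'(w)\bigr)\ge2\log b-2-1/b-1.7/b^2.
\]
The real part of the two trigonometric terms in \eqref{Vb} is at most $(\pi/2+\pi^2)\,b|\sigma|/\sinh^2\pi b$ in absolute value. Their total effect on \eqref{rows} is less than $0.09|\sigma|$. The other terms of the sum over $b$ contribute at least
\[
-2\zeta'(2)+(2\gamma+4\log2-2)\zeta(2)-\zeta(3)-1.7\zeta(4)-\frac{4\zeta(2)\log2}{k^2}.
\]
This exceeds $1.875+3.169-1.203-1.840-4.6/k^2$, and \eqref{fordineq} follows. When $\Im\sigma=1$, the right side of \eqref{fordineq} is at least $0.7-4.6/k^2$. Since $0.7/(4\pi^2)>1/60$, we obtain the last statement.
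\end{proof}

\subsection{Proofs of Theorem \ref{thmA} and Corollary \ref{waves}}

\begin{prop}\label{reslim}
Let $M_N$ be either product in \eqref{trunc}, and let $\chi$ be holomorphic on $\C\setminus\{0\}$. Then
\[
\lim_{N\to\infty}\res_{q=\xi}\chi(q)M_N(q)=\frac1{2\pi i}\int_{\KK_{h/k}}\chi(w)M(w)\,dw.
\]
\end{prop}

\begin{proof}
The first products in \eqref{trunc} are among the $F_N$ for the sequence $1,2,2,3,3,3,\dots$. This sequence is equidistributed to every modulus and has index $2>s_c$. So Proposition \ref{conv} applies, with $\pi/4<\theta<\pi/2$.

In the second product the exponent $a$ has multiplicity $\min(a,2N-a)$. Put
\[
H_*(z):=\int_0^2\min(t,2-t)G(tz)\,dt,\qquad\text{so that}\qquad H_*(z)=\Re\sum_{m\ge1}\frac{(1-e^{-mz})^2}{m^3z^2}\quad(x\ge0).
\]
Riemann sums, as in Lemma \ref{scale}, give $N^{-2}\log|M_N(\xi e^{-z/(kN)})|\to H_*(z)/k$ locally uniformly for $2z\in\Omega\setminus\{0\}$. In the setting of Lemma \ref{scale}(ii), with $N_n|z_n|\to\lambda$, they give
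\[
|z_n|^2\log|M_{N_n}(\xi e^{-z_n/k})|\to\lambda^2H_*(\lambda e^{i\theta})/k,
\]
where the limit means $\zeta(3)\cos(2\theta)/k$ if $\lambda=\infty$.

On the segment from $\pi i$ to $\pi/\sqrt3+\pi i$, the sum $\sum_m(1-e^{-mz})^2/m^3$ is positive and $\Re z^{-2}<0$. So $H_*<0$ there. From the end of this segment continue along the ray $\theta=\pi/3$. On it
\[
|\arg(1-e^{-mz})^2|\le2\arcsin e^{-\pi/\sqrt3}<\pi/6,
\]
so again $H_*<0$. By continuity we may start this path slightly below $\pi i$, so that it lies in $\frac12\Omega$. The proof of Proposition \ref{conv} now applies unchanged, with $\theta=\pi/3$.

In both cases the limit is the integral over $\partial\mathcal S$. We have $\sigma=2\pi i/(kz)$. So in the $\sigma$-plane the sides of $\mathcal S$ are rays making an angle less than $\pi/4$ with the real axis. By \eqref{fordineq}, $M$ is bounded between these rays and the line $\Im\sigma=1$. As $d\tau=d\sigma/(k\sigma)^2$, we may move the contour to this line.
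\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA} and Corollary \ref{waves}]
Take $\chi(q)=(q-\xi)^{\ell-1}$ and $\chi(q)=q^{-n-1}$ in Proposition \ref{reslim}. This gives \eqref{limit} and the existence of $W_k(\infty,n)$. The Ford circle has length $\pi/k^2$, and $|\tau-h/k|\le1/k^2$ on it. The stated bounds for $C_{hk\ell}(\infty)$ and $W_k(\infty,n)$ therefore follow from Proposition \ref{ford}.

Let $\chi$ be holomorphic near the annulus $e^{-2\pi}\le|w|\le1$. As in \cite{Ra43}, replace the segment from $\tau=i$ to $\tau=i+1$ by the upper arcs of the Ford circles with $k\le K$. These arcs are negatively oriented, and each one exhausts its circle as $K\to\infty$. By Proposition \ref{ford} and dominated convergence,
\begin{equation}\label{fordsum}
\int_{|w|=e^{-2\pi}}\chi(w)M(w)\,dw=-\sum_{h/k}\int_{\KK_{h/k}}\chi(w)M(w)\,dw.
\end{equation}
The choice $\chi(w)=w^{-n-1}$ completes the proof of the corollary.

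By \eqref{fordineq}, $M$ is bounded on each strip $1\le\Im\sigma\le T$. So the loop $\KK_{h/k}$ in \eqref{limit} can be shrunk into any neighborhood of $\xi$, and $|C_{hk\ell}(\infty)|^{1/\ell}\to0$ as $\ell\to\infty$. Together with our bound for large $k$, this shows that the left side of \eqref{ML} converges absolutely and locally uniformly for $|q|\ne1$.

Now let $|q|<e^{-2\pi}$ or $|q|>1$. Summing a geometric series on a small loop and deforming back, we get
\[
\sum_{\ell=1}^\infty\frac{C_{hk\ell}(\infty)}{(q-\xi)^\ell}=\frac1{2\pi i}\int_{\KK_{h/k}}\frac{M(w)}{q-w}\,dw.
\]
So \eqref{fordsum} with $\chi(w)=1/(w-q)$ proves \eqref{ML} for these $q$. Analytic continuation gives it on the rest of the unit disc.
\end{proof}

\section{Arbitrary sequences}\label{sec6}

\subsection{The principal part at $q=1$}

Let $f_N(z):=F_N(e^{-z})$, and let $P_N(z)$ be its principal part at $z=0$. We set $f_0=1$ and $P_0=0$. Define $c_\ell(N)$, $S_N$ and $m_N(R)$ by
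\[
P_N(z/a_N)=\sum_{\ell=1}^N\frac{c_\ell(N)}{z^\ell},\qquad S_N:=\sum_{\ell=1}^N\frac{|c_\ell(N)|}{\ell!},\qquad m_N(R):=\log\max_{|z|=R}|P_N(z/a_N)|.
\]
Also put $\rho_N:=a_{N-1}/a_N$ and $K_N:=\sum_{j\le N}\log(a_N/a_j)$, so that
\begin{equation}\label{dK}
K_N-K_{N-1}=(N-1)\log(1/\rho_N).
\end{equation}
Since $K_N\ge j\log(a_N/a_j)$ for each $j\le N$, we have $\log a_N=o(K_N)$.

\begin{lemma}\label{rec}
The function $E_N(z):=(1-e^{-a_Nz})P_N(z)-P_{N-1}(z)$ is entire, and
\begin{equation}\label{tele}
|E_N(z)|\le S_Ne^{a_N|z|},\qquad\frac{P_N(z)}{f_N(z)}=\sum_{j=1}^N\frac{E_j(z)}{f_{j-1}(z)}.
\end{equation}
\end{lemma}

\begin{proof}
The relation $(1-e^{-a_Nz})f_N=f_{N-1}$ shows that $E_N$ is regular at $0$ and that the sum telescopes. Thus $E_N(z/a_N)$ consists of the nonnegative powers in the Laurent series of $-e^{-z}P_N(z/a_N)$. The corresponding part of $e^{-z}z^{-\ell}$ is bounded by $e^{|z|}/\ell!$.
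\end{proof}

\begin{lemma}\label{taylor}
We have $|P_N(z)/f_N(z)-1|\le e^{-N}$ for $|z|\le1/(24a_N)$. Also
\[
m_N(R)=K_N-N\log R+t_N(R),
\]
where $t_N$ is nonnegative, nondecreasing and convex in $\log R$, with $t_N(4\pi)\le4N$. There is an absolute constant $c\in(0,1)$ such that, for large $N$,
\begin{equation}\label{slope}
t_N(R)-t_N(R')\ge cN\log(R/R')\qquad(4\pi\le R'\le R).
\end{equation}
\end{lemma}

\begin{proof}
Put $x_j=a_j/a_N$ and $\Sigma=\sum_{j\le N}x_j\le N$. Then
\[
f_N(z/a_N)=e^{K_N}z^{-N}B(z),\qquad B(z):=\prod_{j=1}^N\frac{x_jz}{1-e^{-x_jz}}.
\]
Hence $P_N(z/a_N)=e^{K_N}z^{-N}T(z)$, where $T$ is the Taylor polynomial of $B$ of degree $N-1$. We take $t_N(R)=\log\max_{|z|=R}|T|$, and note that $T(0)=1$.

We have $|1/B(z)|\le e^{\Sigma|z|}$ for all $z$, and $|B(z)|\le e^{\Sigma|z|}$ for $|z|\le1$. So the Taylor coefficients of $B$ are at most $e^N$ in absolute value. This gives the first assertion and the bound for $t_N(4\pi)$. It also gives $T=B+o(1)$ on $|z|\le1/4$.

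Since $B(x)\ge e^{\Sigma x/3}$ for $0\le x\le1$, we have
\[
t_N(1/4)\ge\Sigma/12-o(1),\qquad t_N(1/24)\le\Sigma/24+o(1).
\]
Next, $T/B-1$ is entire, vanishes to order at least $N$ at $0$, and equals $-1$ at $2\pi i$. By the Schwarz lemma its maximum on $|z|=4\pi$ is at least $2^N$. Thus $t_N(4\pi)\ge N\log2-4\pi\Sigma-o(1)$. Whatever the value of $\Sigma$, for large $N$ we obtain
\[
t_N(4\pi)-t_N(1/24)\ge\max\bigl(\Sigma/24,\ N\log2-13\Sigma\bigr)-o(1)\ge N/500.
\]
Convexity now gives \eqref{slope}.
\end{proof}

\subsection{From single coefficients to the principal part}

For the rest of this section we assume that \eqref{fail} fails for every $\ell$. That is,
\begin{equation}\label{hyp}
|C_{01\ell}(N)|\le e^{o(N)}\qquad\text{for each fixed }\ell.
\end{equation}

\begin{prop}\label{sub}
Under \eqref{hyp} we have $a_{2N}\ll a_N$ and $S_N\le e^{o(N)}$.
\end{prop}

\begin{proof}
Let $\ee>0$, and let $R$ be a sufficiently large odd multiple of $\pi$. On $|z|=R$ we have either $|x|\ge\sqrt R$ or $\cos y<0$, so $|1-e^{-z}|\ge e^{-\ee}$. Lemma \ref{rec} gives
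\[
e^{m_N(R)-\ee}\le e^{m_{N-1}(R\rho_N)}+e^RS_N.
\]
We have $|c_\ell(N)|\le R^\ell e^{m_N(R)}$ for all $\ell$. For fixed $\ell$, replace $F_N$ by its principal part in \eqref{Cint} and integrate over $|z|=R$. This gives $|c_\ell(N)|\le a_N^\ell|C_{01\ell}(N)|+o(e^{m_N(R)})$. So for every $\eta>0$ there is an $L$ such that, for large $N$,
\[
S_N\le\eta\,e^{m_N(R)}+a_N^Le^{o(N)}.
\]
Taking $\eta$ small in terms of $\ee$ and $R$, we conclude that for all large $N$
\begin{equation}\label{star}
m_N(R)\le2\ee+m_{N-1}(R\rho_N)\qquad\text{or}\qquad m_N(R)\le L\log a_N+\ee N.
\end{equation}

First take $\ee=1$ and $R$ so large that $c\log(R/4\pi)\ge5$. Then $t_N(R)\ge5N$. Put $y_N:=m_N(R)-(1-c)K_N$. By \eqref{dK}, the first alternative in \eqref{star} reads
\[
t_N(R)\le2+\log R+t_{N-1}(R\rho_N).
\]
As $t_{N-1}(4\pi)\le4N$, this forces $R\rho_N>4\pi$ when $N$ is large. Then \eqref{slope} and \eqref{dK} give
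\[
m_{N-1}(R\rho_N)\le m_{N-1}(R)+(1-c)(K_N-K_{N-1}),
\]
so $y_N\le y_{N-1}+2$. The second alternative gives $y_N\le N$ for large $N$, since $\log a_N=o(K_N)$. Hence $y_N\le2N+O(1)$. But $y_N\ge cK_N-N\log R$. Therefore $K_N\ll N$, and $K_{2N}\ge N\log(a_{2N}/a_N)$ shows that $a_{2N}\ll a_N$.

It follows that $\rho_N\gg1$ and $\log a_N\ll\log N$. Also $m_N(1)\le K_N+4N\le C_1N$ for a constant $C_1$. Now let $\ee$ be arbitrary, and take $R$ large enough that $R\rho_N\ge1$ as well. Write $m^+=\max(m,0)$. By convexity,
\[
m_{N-1}(R\rho_N)\le m_{N-1}^+(R)+\frac{\log(1/\rho_N)}{\log R}\,C_1(N-1)=m^+_{N-1}(R)+\frac{C_1(K_N-K_{N-1})}{\log R}.
\]
Induction with \eqref{star} yields $m_N^+(R)\le2\ee N+C_1K_N/\log R+O(1)$. Finally $S_N\le e^{R+m_N(R)}$, and we may take $\ee$ arbitrarily small and $R$ arbitrarily large.
\end{proof}

The bound $a_{2N}\le Ca_N$ implies $A(Cx)\ge2A(x)$. So there is a $\delta>0$ with
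\begin{equation}\label{doubling}
A(tx)\le2t^\delta A(x),\qquad\mu_N[0,t]\le2t^\delta\qquad(0<t\le1).
\end{equation}

\subsection{Two facts about subharmonic functions}

The first is an inequality of Hardy--Littlewood and Fefferman--Stein type, see \cite[Sect. 9]{FS}. If $v\ge0$ is subharmonic near a closed disc $\Delta$ with center $z$, then
\begin{equation}\label{HL}
v(z)^{1/3}\ll\frac1{\operatorname{area}\Delta}\int_\Delta v^{1/3},
\end{equation}
with an absolute implied constant. To prove this for the unit disc, let $w$ maximize $(1-|w|)^2v(w)^{1/3}$. Then $v\le64v(w)$ within distance $(1-|w|)/2$ of $w$. So the sub-mean inequality gives $(1-|w|)^2v(w)\ll v(w)^{2/3}\int_\Delta v^{1/3}$, as required.

The second is the Phragm\'en--Lindel\"of principle in the form due to Ahlfors and Heins \cite{AH}.

\begin{theorem}[Ahlfors--Heins]\label{AHthm}
Let $v$ be subharmonic for $\Re w>0$, with $v(w)\le C(1+|w|)$. Suppose $\limsup v\le0$ at each point of the imaginary axis. Then $\alpha:=\sup v(w)/\Re w$ is finite, and $v(r)/r\to\alpha$ as $r\to+\infty$ outside a set of finite logarithmic measure.
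\end{theorem}

\subsection{Proof of Theorem \ref{thmB}}

We suppose that \eqref{hyp} holds and derive a contradiction.

\medskip
\emph{Step 1: choice of scales.} The hypothesis of the theorem gives $\liminf\log A(x)/\log x\le1$. We use a simple form of P\'olya's peak argument. For each $n\ge2$ there is an $r_n\ge\max(n,a_1)$ with
\begin{equation}\label{peak}
A(tr_n)\le t^{1+1/n}A(r_n)\qquad(2\le t\le n).
\end{equation}
Otherwise, iterating the opposite inequality would give $A(x)\gg x^{1+1/n}$.

Put $\Lambda_n:=A(r_n)$ and $\nu_n:=\Lambda_n^{-1}\sum_j\delta_{a_j/r_n}$. After passing to a subsequence, $\nu_n$ converges vaguely on $[0,\infty)$ to a measure $\nu$. It satisfies $\nu[0,1]\ge1$. Also $\nu[0,t]\le t$ for $t\ge2$, and $\nu[0,t]\le2t^\delta$ for $t<1$. Define
\[
\Phi(z):=\int g(tz)\,d\nu(t)\qquad(\Re z>0).
\]
For $x>0$, \eqref{doubling} and \eqref{peak} give
\begin{equation}\label{Phib}
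0<\Phi(x)\ll1+x^{-1},\qquad\int_{[0,n]}g(tx)\,d\nu_n(t)\ll1+x^{-2}.
\end{equation}

\medskip
\emph{Step 2: the principal part approximates $f_N$ near the positive axis.} There is a connected open set $\DD$, with $(0,\infty)\subset\DD\subset\{\Re z>0\}$, such that
\begin{equation}\label{ge1}
|f_j(z/r_n)|\ge1\qquad(z\in\DD,\ 0\le j\le A(nr_n))
\end{equation}
for all $n$. To see this, let $x$ lie in a compact subinterval of $(0,\infty)$ and let $|y|$ be small. Then $\log|f_j(z/r_n)|$ is the sum of the terms $G(tz)$ with $t=a_i/r_n$, $i\le j$. The terms with $t|y|<\pi/3$ come first and are positive. Those with $t\le1$ have sum $\gg\Lambda_n$. The remaining terms total at most $\Lambda_n\int_{[\pi/(3|y|),n]}g(tx)\,d\nu_n$ in absolute value. By \eqref{peak} this integral tends to $0$ with $y$, uniformly in $n$.

Let $1\le X\le n$ and $N=A(Xr_n)$. By \eqref{tele},
\begin{equation}\label{Pbound}
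|P_N(z/r_n)|\le e^{X|z|}\Bigl(\sum_{j\le N}S_j\Bigr)\max_{0\le j<N}\Bigl|\frac{f_N(z/r_n)}{f_j(z/r_n)}\Bigr|.
\end{equation}
For fixed $X$ we have $\Lambda_n\le N\ll\Lambda_n$, so the sum is at most $e^{o(\Lambda_n)}$ by Proposition \ref{sub}. By \eqref{ge1}, the holomorphic function $(P_N/f_N)(z/r_n)-1$ is then bounded by $e^{o(\Lambda_n)}$, locally uniformly on $\DD$. By Lemma \ref{taylor} it is bounded by $e^{-\Lambda_n}$ where $|z|\le1/(24X)$. The three circles theorem, applied along chains of discs in $\DD$, shows that it tends to $0$ locally uniformly on $\DD$.

By a diagonal argument we may let $X=X_n$ tend to infinity so slowly that this convergence persists. We may also arrange that $X_n\le n$, $X_n=o(\Lambda_n)$ and $\sum_{j\le N}S_j\le e^{o(\Lambda_n)}$.

\medskip
\emph{Step 3: a subharmonic limit.} With $N=A(X_nr_n)$, put
\[
u_n(z):=\Lambda_n^{-1}\log^+|P_N(z/r_n)|.
\]
This is subharmonic on $\C\setminus\{0\}$. By Step 2, $u_n\to\Re\Phi$ on $\DD$. By \eqref{Pbound} and the inequality $G(z)\le g(|x|)$,
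\begin{equation}\label{ub}
u_n(z)\le o(1)+\int_{[0,X_n]}g(t|x|)\,d\nu_n(t)\qquad(x\ne0),
\end{equation}
with the $o(1)$ uniform for bounded $z$.

For $x<0$ we have $u_n(z)\to0$. Indeed, $\log|(f_N/f_j)(z/r_n)|$ is the sum of the terms $G(tz)$ with $t=a_i/r_n$, $j<i\le N$. The terms with $t\ge2/|x|$ are less than $-1$. If the sum contains any other term, then it contains all of these. By \eqref{doubling} their number divided by $\Lambda_n$ tends to infinity, whereas the positive terms total $O(\Lambda_n)$. So the maximum in \eqref{Pbound} is eventually at most $1$.

By \eqref{Phib}, \eqref{ub} and \eqref{HL}, the $u_n$ are locally uniformly bounded on $\C\setminus\{0\}$, including near the imaginary axis. A subsequence therefore converges in $L^1_{\rm loc}$ to a subharmonic function $u\ge0$, by \cite[Thm. 4.1.9]{Ho}. We have $u=\Re\Phi$ on $\DD$, $u=0$ for $x<0$, and $u(z)\le\Phi(|x|)\ll1+1/|x|$. Applying \eqref{HL} on the disc of radius $|z|/2$ about $z$ improves the last bound to
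\[
u(z)\ll1+1/|z|.
\]

\medskip
\emph{Step 4: rigidity.} The function $v(w):=u(1/w)$ is bounded near $0$, so it extends to a subharmonic function on $\C$ with $v(w)\ll1+|w|$. It vanishes for $\Re w<0$. Since a half-plane is not thin at its boundary points, $v$ also vanishes on the imaginary axis. So Theorem \ref{AHthm} applies, and $\alpha>0$ because $v(r)=\Phi(1/r)>0$. As $\Phi$ is monotone, the exceptional set can be removed. Thus
\[
\Phi(x)\le\alpha/x\quad(x>0),\qquad x\Phi(x)\to\alpha\quad(x\to0).
\]
With $\mu$ the M\"obius function we have $e^{-t}=\sum_m\mu(m)g(mt)/m$. Dominated convergence gives
\[
\int e^{-tx}\,d\nu(t)=\sum_{m\ge1}\frac{\mu(m)}m\Phi(mx)\sim\frac{6\alpha}{\pi^2x}\qquad(x\to0).
\]
By Karamata's Tauberian theorem \cite[Thm. 1.7.1]{BGT}, $\nu[0,t]\sim6\alpha t/\pi^2$ as $t\to\infty$.

Now let $X_n'\to\infty$ sufficiently slowly, and put $N=A(X_n'r_n)$. The points $a_j/(X_n'r_n)$ with $j\le N$ become uniformly distributed in $[0,1]$. In particular $a_N\sim X_n'r_n$, so $\mu_N$ tends to Lebesgue measure. In view of \eqref{doubling}, Proposition \ref{div} applies with $s=1<s_c$. Along these $N$ we obtain
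\[
\max_{\ell\le L}|C_{01\ell}(N)|=e^{(U_1+o(1))N},\qquad U_1>0.
\]
This contradicts \eqref{hyp}. The proofs of Theorems \ref{thmB} and \ref{thmC} are complete. \qed

\section{Further questions}

We close with some points that are not settled here.
\begin{enumerate}
\item Theorem \ref{thmB} does not specify $\ell$. Is $\ell=1$ always enough?
\item Theorem \ref{thmC} says nothing at $s=s_c$, where the answer may depend on finer properties of the sequence. A rough calculation, which we have not made rigorous, suggests that $s_c\approx1.35$. Can the constant $1$ in the hypothesis of Theorem \ref{thmB} be replaced by any number greater than $1/s_c$?
\item Proposition \ref{conv} supplies limiting coefficients for every equidistributed sequence of index $s>s_c$. Our proof that they sum to the product uses Proposition \ref{ford}, which is special to $M$. For which other products does the analog of \eqref{ML} hold?
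\end{enumerate}

{\small
\begin{thebibliography}{O'S16b}

\bibitem[AH49]{AH} L. Ahlfors and M. Heins. Questions of regularity connected with the Phragm\'en--Lindel\"of principle. \emph{Ann. of Math. (2)}, 50:341--346, 1949.

\bibitem[Alm98]{Al} G. Almkvist. Asymptotic formulas and generalized Dedekind sums. \emph{Experiment. Math.}, 7:343--359, 1998.

\bibitem[BGT87]{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular variation}. Cambridge University Press, 1987.

\bibitem[DG14]{DG} M. Drmota and S. Gerhold. Disproof of a conjecture by Rademacher on partial fractions. \emph{Proc. Amer. Math. Soc. Ser. B}, 1:121--134, 2014.

\bibitem[FS72]{FS} C. Fefferman and E. M. Stein. $H^p$ spaces of several variables. \emph{Acta Math.}, 129:137--193, 1972.

\bibitem[GP13]{GP} S. Govindarajan and N. S. Prabhakar. A superasymptotic formula for the number of plane partitions. arXiv:1311.7227.

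\bibitem[H\"or90]{Ho} L. H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem[O'S16a]{OS1} C. O'Sullivan. Asymptotics for the partial fractions of the restricted partition generating function I. \emph{Int. J. Number Theory}, 12, 2016. arXiv:1507.07975.

\bibitem[O'S16b]{OS2} C. O'Sullivan. Asymptotics for the partial fractions of the restricted partition generating function II. arXiv:1507.07977.

\bibitem[O'S18]{OS3} C. O'Sullivan. Partitions and Sylvester waves. \emph{Ramanujan J.}, 47, 2018. arXiv:1702.03611.

\bibitem[O'S20]{OS4} C. O'Sullivan. Rademacher's conjecture and expansions at roots of unity of products generating restricted partitions. \emph{J. Number Theory}, 216:335--379, 2020.

\bibitem[Rad43]{Ra43} H. Rademacher. On the expansion of the partition function in a series. \emph{Ann. of Math. (2)}, 44:416--422, 1943.

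\bibitem[Rad73]{Ra} H. Rademacher. \emph{Topics in analytic number theory}. Springer, 1973.

\bibitem[SZ13]{SZ} A. V. Sills and D. Zeilberger. Rademacher's infinite partial fraction conjecture is (almost certainly) false. \emph{J. Difference Equ. Appl.}, 19, 2013. arXiv:1110.4932.

\end{thebibliography}
}

\end{document}
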